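\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Dchi}{D_{\chi^\alpha}(\nu\,\|\,\mu)}
\newcommand{\Tsp}{T^{\mathrm{sp}}_G}
\newcommand{\Tct}{T^{\mathrm{ct}}_G}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\chia}{\texorpdfstring{$\chi^\alpha$}{chi-alpha}}

\title{On approximating the $\chi^\alpha$-divergence between two Ising models\\ with a single estimator}
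\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\chi^\alpha$-divergences include the total variation distance and the $\chi^2$-divergence. For integer $\alpha$, Feng and Fu reduced the relative approximation of the $\chi^\alpha$-divergence between two marginally bounded Ising models to sampling and approximate counting. We give a short, self-contained proof of their theorem. One importance sampling estimator replaces their two algorithms, and its analysis consists of a pointwise bound on the likelihood ratio followed by Chebyshev's inequality. The proof works for every real $\alpha\geq 1$, uses fewer oracles, and gives a better running time. The matching hardness result follows from the same estimates.
\end{abstract}

\section{Introduction}

Let $\nu$ and $\mu$ be positive distributions on a finite set $\Omega$, and let $\alpha\geq 1$. The \emph{$\chi^\alpha$-divergence} of $\nu$ from $\mu$ is the $f$-divergence with $f(x)=\frac12|x-1|^\alpha$, namely
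\[
\Dchi=\frac12\sum_{\sigma\in\Omega}\mu(\sigma)\left|\frac{\nu(\sigma)}{\mu(\sigma)}-1\right|^\alpha .
\]
The case $\alpha=1$ is the \emph{total variation distance (TV-distance)}.

An \emph{Ising model} $(G,J,h)$ consists of a graph $G=(V,E)$, a symmetric matrix $J\in\mathbb R^{V\times V}$ supported on the edges, and a vector $h\in\mathbb R^V$. We write $n=|V|\geq 1$ and $m=|E|$. The model has a \emph{weight function} $w_\mu$, a \emph{partition function} $Z_\mu$ and a \emph{Gibbs distribution} $\mu$ on $\Omega=\{-1,+1\}^V$, given by
\[
w_\mu(\sigma)=\exp\left(\tfrac12\sigma^TJ\sigma+h^T\sigma\right),\qquad Z_\mu=\sum_{\sigma\in\Omega}w_\mu(\sigma),\qquad \mu(\sigma)=\frac{w_\mu(\sigma)}{Z_\mu}.
\]

Computing the TV-distance exactly is \#P-hard already for product distributions~\cite{BGMMPV23}. Algorithms with small relative error were found for product distributions in~\cite{FGJW23} and for Ising models in~\cite{FLY25}. Feng and Fu~\cite{FF26} then studied other divergences. Their main theorem concerns the following problem.

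\begin{problem}\label{prob:main}
Approximating the $\chi^\alpha$-divergence for two Ising models.
\begin{itemize}
\item \textbf{Input}: Ising models $(G,J^\nu,h^\nu)$ and $(G,J^\mu,h^\mu)$ with Gibbs distributions $\nu$ and $\mu$, and a number $0<\eps<1$.
\item \textbf{Output}: A number $\hat D$ with $\e^{-\eps}\Dchi\leq\hat D\leq\e^{\eps}\Dchi$.
\end{itemize}
\end{problem}

An \emph{FPRAS} solves the problem with probability at least $2/3$ in time $\mathrm{poly}(n,1/\eps)$. Operations on real numbers have unit cost in our running times. The next two definitions are those used in~\cite{FLY25,FF26}.

\begin{definition}[sampling and approximate counting oracles]
Let $\Tsp,\Tct:\mathbb R_{>0}\to[n+m,\infty)$ be non-increasing cost functions, and consider an Ising model on $G$ with Gibbs distribution $\mu$. On input $\delta>0$,
\begin{itemize}
\item a \emph{sampling oracle} takes time $\Tsp(\delta)$ and outputs a configuration whose law is within TV-distance $\delta$ of $\mu$;
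\item an \emph{approximate counting oracle} takes time $\Tct(\delta)$ and outputs a number, which we may assume positive, that lies in $[\e^{-\delta}Z_\mu,\e^{\delta}Z_\mu]$ with probability at least $0.99$.
\end{itemize}
\end{definition}

\begin{definition}[marginal lower bound]
For $b>0$, the distribution $\mu$ is \emph{$b$-marginally bounded} if every spin takes each of its two values with probability at least $b$, conditional on any values of any set of other spins. Note that this forces $b\leq 1/2$.
\end{definition}

\subsection{Algorithm and hardness results for \chia-divergence approximation}

For a real number $k$, put
\[
J^{(k)}=kJ^\nu-(k-1)J^\mu,\qquad h^{(k)}=kh^\nu-(k-1)h^\mu .
\]
We call $(G,J^{(k)},h^{(k)})$ \emph{model $k$}, and denote its Gibbs distribution by $\pi^{(k)}$ and its partition function by $Z_k$. Thus $\pi^{(0)}=\mu$ and $\pi^{(1)}=\nu$.

\begin{theorem}\label{thm:main}
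Fix real constants $\alpha\geq1$ and $b\in(0,1)$. Suppose that $\mu$ is $b$-marginally bounded, that models $0$ and $\alpha$ admit sampling oracles, and that models $0$, $1$ and $\alpha$ admit approximate counting oracles. Then Problem~\ref{prob:main} can be solved with probability at least $2/3$ in time
\[
O_{\alpha,b}\left(\Tct(\eta\eps)+\frac{(n+m)^{\alpha}}{\eps^2}\cdot\Tsp\left(\frac{\eta\eps^2}{(n+m)^{\alpha}}\right)\right),
\]
where $\eta>0$ depends only on $\alpha$ and $b$.
\end{theorem}

The cost functions are non-increasing, so the main theorem of Feng and Fu is an immediate consequence.

\begin{corollary}[{\cite[Theorem 1.4]{FF26}}]\label{cor:FF}
Fix an integer $\alpha\geq1$ and $b\in(0,1)$. Suppose that $\mu$ and $\nu$ are $b$-marginally bounded and that models $0,1,\ldots,\alpha$ admit both oracles. Then Problem~\ref{prob:main} can be solved with probability at least $2/3$ in time
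\[
O_{\alpha,b}\left(\Tct\left(\frac{\eta\eps}{(n+m)^\alpha}\right)+\frac{(n+m)^{2\alpha}}{\eps^2}\cdot\Tsp\left(\frac{\eta\eps^2}{(n+m)^{2\alpha}}\right)\right),
\]
where $\eta>0$ depends only on $\alpha$ and $b$.
\end{corollary}

Compared with Corollary~\ref{cor:FF}, Theorem~\ref{thm:main} allows real $\alpha$, needs no marginal bound for $\nu$, and uses at most three models. Its sample size has exponent $\alpha$ in place of $2\alpha$, and its counting accuracy is independent of the graph. The proof uses no external results beyond the inequalities of Jensen, Minkowski and Chebyshev.

Next, let $(G,\beta)$ denote the model with $h=0$ and $J_{uv}=\frac12\ln\beta$ on every edge. Its complexity is known.\footnote{In statements about $\mathsf{NP}$, all fixed real parameters are assumed to be computable in polynomial time.}

\begin{lemma}\label{lem:known}
Fix an integer $\Delta\geq3$ and $\beta>0$, and consider $(G,\beta)$ on $\Delta$-regular graphs.
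\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta\geq\frac{\Delta-2}{\Delta}$, then both oracles exist with cost $\mathrm{poly}(n/\delta)$ \textup{(\cite{JS93,RW99}} for $\beta\geq1$, and \textup{\cite{CCYZ25}} for $\beta<1$\textup{)}.
\item If $\beta<\frac{\Delta-2}{\Delta}$, then the partition function has no FPRAS unless $\mathsf{NP}=\mathsf{RP}$ \textup{\cite{SS14,GSV16}}.
\end{enumerate}
\end{lemma}

We use this lemma only for the following computational phase transition. For integer $\alpha$ the transition is due to Feng and Fu~\cite[Corollary 1.5 and Theorem 1.6]{FF26}, who left the case of real $\alpha$ as an open problem.

\begin{theorem}\label{thm:hard}
Fix a real $\alpha\geq1$, an integer $\Delta\geq3$, and $\beta_\nu,\beta_\mu\geq\frac{\Delta-2}{\Delta}$. Let $\beta=(\beta_\nu/\beta_\mu)^\alpha\beta_\mu$. Consider Problem~\ref{prob:main} for $(G,\beta_\nu)$ and $(G,\beta_\mu)$ on $\Delta$-regular graphs. If $\beta\geq\frac{\Delta-2}{\Delta}$, it has an FPRAS. If $\beta<\frac{\Delta-2}{\Delta}$, it has no FPRAS unless $\mathsf{NP}=\mathsf{RP}$.
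\end{theorem}

\subsection{Related work and open problems}

\paragraph{Related work}
The closest works are~\cite{FF26} and, for $\alpha=1$, the paper of Feng, Liu and Yang~\cite{FLY25}. Both run one of two algorithms, according to whether the parameters of the inputs are close. In~\cite{FF26}, close inputs are handled by an empirical central moment of $w_\nu/w_\mu$. Distant inputs are handled by a binomial expansion whose terms are estimated separately, which requires control of cancellations and of configurations where the sign of $\nu-\mu$ is misjudged. Both analyses rest on a lower bound for the TV-distance imported from~\cite{FLY25}. We know of no later proof of Corollary~\ref{cor:FF}.

We keep three ideas from these papers: the central moment of $w_\nu/w_\mu$~\cite{FLY25,FF26}, the use of model $\alpha$~\cite{FF26}, and the comparison of the divergence with an $\alpha$-th moment of the likelihood ratio~\cite[Lemma 2.3]{FF26}. Our hardness reduction also follows the outline in~\cite{FF26}. The other $f$-divergences studied there are not treated here.

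Sampling from a mixture that contains the target distribution, with normalized weights, is Hesterberg's defensive importance sampling~\cite{Hes95}. Controlling the sample size through the largest relative contribution of one point is the sensitivity method of Langberg and Schulman~\cite{LS10}. Lemma~\ref{lem:poly} below is in the spirit of the anti-concentration bound of Klivans and Meka~\cite[Lemma 6.1]{KM17} for polynomials under marginally bounded distributions. Our contribution is the pointwise bound of Lemma~\ref{lem:dom}, and the observation that with it one weighted central moment is accurate for all inputs.

Recent work on the TV-distance includes a linear time algorithm for product distributions, which starts from the mixture $\frac12(\mu+\nu)$~\cite{ABG26}, and a reweighting algorithm for mixtures of product distributions~\cite{BCFM26}. Li and Yang~\cite{LY26} give deterministic algorithms for certain bounded-degree spin systems that differ in their external fields. They treat all distances at once by rescaling the log-likelihood ratio, and they use partition functions at complex parameters.

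\paragraph{Open problems}
We do not know whether $(n+m)^\alpha$ is the best possible dependence of the sample size on the graph. It would also be interesting to extend the deterministic results of~\cite{LY26} to $\alpha>1$.

\section{Algorithm overview}\label{sec:overview}

For $\phi:\Omega\to\mathbb R$, write $\norm{\phi}_p=(\E_\mu|\phi|^p)^{1/p}$ and $\norm{\phi}_\infty=\max_\sigma|\phi(\sigma)|$. Throughout the paper,
\[
W=\frac{w_\nu}{w_\mu},\qquad R=\frac{\nu}{\mu}=\frac{Z_0}{Z_1}W,\qquad S=\norm{R-1}_\alpha,\qquad K=\frac{n+m}{b^2}.
\]
The function $W$ can be evaluated in time $O(n+m)$. Since $\E_\mu R=1$,
\begin{equation}\label{eq:central}
\Dchi=\frac{S^\alpha}{2}=\frac12\left(\frac{Z_0}{Z_1}\right)^\alpha\E_\mu\bigl|W-\E_\mu W\bigr|^\alpha .
\end{equation}
The counting oracles give the prefactor, so the task is to estimate a central moment of $W$.

Samples from $\mu$ alone may miss the rare configurations on which $W$ is very large. These configurations are favored by model $\alpha$, whose weight function is $w_\mu W^\alpha$. Indeed,
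\begin{equation}\label{eq:tilt}
\frac{\pi^{(\alpha)}}{\mu}=\frac{Z_0}{Z_\alpha}W^\alpha=\frac{R^\alpha}{\norm{R}_\alpha^\alpha},
\end{equation}
where the last two functions are equal because they are proportional and both have mean $1$ under $\mu$. We therefore sample from the mixture $\pi$ and use the importance weight $g$, where
\[
\pi=\frac{\mu+\pi^{(\alpha)}}{2},\qquad g=\frac{\mu}{\pi}=\frac{2}{1+(Z_0/Z_\alpha)W^\alpha}.
\]
The key lemma says that no weighted sample can contribute much more than the average, however small or large the divergence is.

\begin{lemma}[pointwise bound]\label{lem:dom}
If $\mu$ is $b$-marginally bounded, then $g\,|R-1|^\alpha\leq 2K^\alpha S^\alpha$ everywhere on $\Omega$.
\end{lemma}

The algorithm evaluates~\eqref{eq:central} with both expectations replaced by weighted averages over the same sample. The estimated partition functions enter only through the weights and the prefactor, and they are never subtracted from anything. This is why counting accuracy $\Theta(\eps)$ suffices even when the divergence is exponentially small.

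\paragraph{Organization of the paper}
Section~\ref{sec:lower} proves Lemma~\ref{lem:dom}. Section~\ref{sec:alg} states the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Lower bounds of \chia-divergence}\label{sec:lower}

In this section $\mu$ is $b$-marginally bounded. If $\nu=\mu$, then Lemma~\ref{lem:dom} is trivial, so we assume $\nu\neq\mu$.

\subsection{A lower bound for quadratic polynomials}

\begin{lemma}\label{lem:poly}
Every function $\ell(\sigma)=a+\sum_{v\in V}a_v\sigma_v+\sum_{\{u,v\}\in E}a_{uv}\sigma_u\sigma_v$ on $\Omega$ satisfies
\[
\norm{\ell}_\infty\leq(K-1)\norm{\ell}_1 .
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $A\subseteq V$, let $x^A$ be $x$ with the spins in $A$ flipped. Substituting $\sigma_v=x_v(1-2\cdot\mathbf 1[v\in A])$ into $\ell$ gives
\[
\ell(x^A)=\ell(x)+\sum_{v\in A}c_v(x)+\sum_{\{u,v\}\in E:\ u,v\in A}c_{uv}(x),
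\]
with coefficients that do not depend on $A$. Taking $|A|\leq2$ identifies them as
\[
c_v(x)=\ell(x^{\{v\}})-\ell(x),\qquad c_{uv}(x)=\ell(x^{\{u,v\}})-\ell(x^{\{u\}})-\ell(x^{\{v\}})+\ell(x).
\]
Every configuration has the form $x^A$. Hence, for every $x\in\Omega$,
\begin{equation}\label{eq:expand}
\norm{\ell}_\infty\leq|\ell(x)|+\sum_{v\in V}|c_v(x)|+\sum_{\{u,v\}\in E}|c_{uv}(x)| .
\end{equation}
By the marginal lower bound, flipping one spin multiplies $\mu$ by at most $\kappa=(1-b)/b$. So
\[
\sum_x\mu(x)|\ell(x^A)|=\sum_y\mu(y^A)|\ell(y)|\leq\kappa^{|A|}\norm{\ell}_1 .
\]
Averaging~\eqref{eq:expand} over $x\sim\mu$ now gives
\[
\norm{\ell}_\infty\leq\left(1+n(1+\kappa)+m(1+\kappa)^2\right)\norm{\ell}_1=\left(1+\frac nb+\frac m{b^2}\right)\norm{\ell}_1 .
\]
Finally, $2+n/b\leq n/b^2$ because $b\leq1/2$, so the last factor is at most $K-1$.
\end{proof}

\subsection{A lower bound for \chia-divergence}

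\begin{lemma}\label{lem:lower}
Let $\rho=1-\exp(-\norm{\ln R}_\infty)$. Then $|R-1|\leq\rho\max\{1,R\}$ everywhere, and $S\geq\rho\norm{R}_\alpha/K$.
\end{lemma}

\begin{proof}
The function $\ell=\ln R$ has the form required in Lemma~\ref{lem:poly}, and
\[
|R-1|=\bigl(1-\e^{-|\ell|}\bigr)\max\{1,R\}.
\]
The map $t\mapsto1-\e^{-t}$ is increasing and concave, and it vanishes at $0$. Therefore
\[
\rho\,\frac{|\ell|}{\norm{\ell}_\infty}\leq|R-1|\leq\rho\max\{1,R\}.
\]
The left inequality and Lemma~\ref{lem:poly} give $S\geq\norm{R-1}_1\geq\rho/(K-1)$. Using $\rho\leq1$, we conclude that
\[
\rho\norm{R}_\alpha\leq\rho(1+S)\leq(K-1)S+S=KS. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
By Lemma~\ref{lem:lower}, the bound $\norm{R}_\alpha\geq\norm{R}_1=1$, and~\eqref{eq:tilt},
\[
|R-1|^\alpha\leq\rho^\alpha(1+R^\alpha)\leq K^\alpha S^\alpha\,\frac{1+R^\alpha}{\norm{R}_\alpha^\alpha}\leq K^\alpha S^\alpha\left(1+\frac{\pi^{(\alpha)}}{\mu}\right)=\frac{2K^\alpha S^\alpha}{g}. \qedhere
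\]
\end{proof}

\section{Algorithm for \chia-divergence}\label{sec:alg}

Define the parameters
\[
\delta=\frac{\eps}{100\alpha}\qquad\text{and}\qquad T=\left\lceil\frac{100K^\alpha}{\delta^2}\right\rceil .
\]

\begin{tcolorbox}[title={Algorithm for $\chi^\alpha$-divergence},colback=white,colframe=black,coltitle=black,colbacktitle=gray!20,fonttitle=\bfseries,boxrule=1pt,arc=3pt]
\begin{itemize}[leftmargin=0.4cm]
\item Obtain $\hat Z_0,\hat Z_1,\hat Z_\alpha$ from the counting oracles with error $\delta$. Let
\[
\hat g=\frac{2}{1+(\hat Z_0/\hat Z_\alpha)W^\alpha}.
\]
\item Independently for $i=1,\ldots,T$, choose model $0$ or model $\alpha$ by a fair coin, and obtain $X_i$ from its sampling oracle with error $\frac1{100T}$.
\item With $p_i=\hat g(X_i)/\sum_j\hat g(X_j)$ and $\bar W=\sum_ip_iW(X_i)$, return
\[
\hat D=\frac12\biggl(\frac{\hat Z_0}{\hat Z_1}\biggr)^{\alpha}\sum_{i=1}^Tp_i\,\bigl|W(X_i)-\bar W\bigr|^\alpha .
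\]
\end{itemize}
\end{tcolorbox}

The running time is $O\bigl(\Tct(\delta)+T\cdot\Tsp(\frac1{100T})\bigr)$. Since $T=\Theta_{\alpha,b}((n+m)^\alpha/\eps^2)$, this is the bound in Theorem~\ref{thm:main}.

If $\nu=\mu$, then $W$ is constant and the algorithm returns $0$, which is correct. Assume from now on that $\nu\neq\mu$, so $S>0$. At a cost of $0.04$ in the success probability, we may also assume the following.
\begin{itemize}
\item Each $\hat Z_k$ lies in $[\e^{-\delta}Z_k,\e^\delta Z_k]$. This fails with probability at most $0.03$. We condition on the three values. Then $\e^{-2\delta}\leq\hat g/g\leq\e^{2\delta}$, and so $|\hat g-g|\leq3\delta g$.
\item The $X_i$ are independent exact samples from $\pi$. The actual samples can be coupled with exact ones so that all $T$ pairs agree with probability at least $0.99$.
\end{itemize}

\subsection{Concentration of the weighted averages}

For the analysis only, let $U=(R-1)/S$, so that $\E_\mu U=0$ and $\E_\mu|U|^\alpha=1$. For $\phi:\Omega\to\mathbb R$, write $\hat\E[\phi]=\frac1T\sum_i\hat g(X_i)\phi(X_i)$.

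\begin{lemma}[concentration]\label{lem:conc}
For each $\phi\in\{1,\,U,\,|U|^\alpha\}$, we have $|\hat\E[\phi]-\E_\mu\phi|\leq4\delta$ with probability at least $0.97$.
\end{lemma}

\begin{proof}
Each of the three functions satisfies $\E_\pi[g|\phi|]=\norm{\phi}_1\leq1$. Each also satisfies
\[
g|\phi|\leq g\max\{1,|U|^\alpha\}\leq2K^\alpha,
\]
by $g\leq2$ and Lemma~\ref{lem:dom}. Since $\E_\mu\phi=\E_\pi[g\phi]$ and $|\hat g-g|\leq3\delta g$, it follows that
\[
\bigl|\E_\pi[\hat g\phi]-\E_\mu\phi\bigr|\leq3\delta\qquad\text{and}\qquad\E_\pi\bigl[(\hat g\phi)^2\bigr]\leq(1+3\delta)^2\cdot2K^\alpha\cdot\E_\pi[g|\phi|]\leq3K^\alpha .
\]
By Chebyshev's inequality, $\hat\E[\phi]$ differs from its mean $\E_\pi[\hat g\phi]$ by more than $\delta$ with probability at most $3K^\alpha/(T\delta^2)\leq0.03$.
\end{proof}

\subsection{Putting everything together (Proof of Theorem~\ref{thm:main})}

Suppose that all three estimates of Lemma~\ref{lem:conc} hold, and let $\bar U=\sum_ip_iU(X_i)$. As $\delta\leq0.01$,
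\begin{equation}\label{eq:three}
|\bar U|=\frac{|\hat\E[U]|}{\hat\E[1]}\leq5\delta,\qquad\sum_ip_i|U(X_i)|^\alpha=\frac{\hat\E[|U|^\alpha]}{\hat\E[1]}\in[1-9\delta,1+9\delta].
\end{equation}
We have $W=\frac{Z_1}{Z_0}(1+SU)$ and $\sum_ip_i=1$, so $W(X_i)-\bar W=\frac{Z_1}{Z_0}S\,(U(X_i)-\bar U)$. Hence
\[
\frac{\hat D}{\Dchi}=\biggl(\frac{\hat Z_0}{Z_0}\cdot\frac{Z_1}{\hat Z_1}\cdot Q\biggr)^\alpha,\qquad\text{where }Q=\Bigl(\sum_ip_i\,|U(X_i)-\bar U|^\alpha\Bigr)^{1/\alpha}.
\]
By Minkowski's inequality, $Q$ differs from $(\sum_ip_i|U(X_i)|^\alpha)^{1/\alpha}$ by at most $|\bar U|$. So~\eqref{eq:three} gives $|Q-1|\leq14\delta$, and thus $|\ln Q|\leq18\delta$. Therefore
\[
\biggl|\ln\frac{\hat D}{\Dchi}\biggr|\leq\alpha(2\delta+18\delta)\leq\eps .
\]
The total failure probability is at most $0.04+3\cdot0.03<1/3$. \qed

\section{Proof of the hardness result}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
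Model $\alpha$ is $(G,\beta)$. Flipping one spin changes $w_\mu$ by a factor of at most $\max\{\beta_\mu,1/\beta_\mu\}^\Delta$, so $\mu$ is $b$-marginally bounded for a constant $b$, and $K=O(n)$. If $\beta\geq\frac{\Delta-2}{\Delta}$, then Theorem~\ref{thm:main} and Lemma~\ref{lem:known}(i) give an FPRAS.

Now let $\beta<\frac{\Delta-2}{\Delta}$. Since $\beta=\beta_\nu(\beta_\nu/\beta_\mu)^{\alpha-1}$, this forces $\beta_\nu<\beta_\mu$. Flipping one spin of the all-plus configuration changes $\ln R$ by $\Delta\ln(\beta_\mu/\beta_\nu)$. Hence $\norm{\ln R}_\infty\geq\ln(\beta_\mu/\beta_\nu)$, and the number $\rho$ in Lemma~\ref{lem:lower} is at least the constant $1-\beta_\nu/\beta_\mu$. That lemma and the triangle inequality give
\[
\frac{\rho}{K}\norm{R}_\alpha\leq S\leq\norm{R}_\alpha+1\leq2\norm{R}_\alpha .
\]
By~\eqref{eq:tilt}, $\norm{R}_\alpha^\alpha=Z_0^{\alpha-1}Z_\alpha/Z_1^\alpha$. Taking $\alpha$-th powers, we obtain
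\[
\left(\frac{\rho}{K}\right)^\alpha Z_\alpha\leq2\Dchi\cdot\frac{Z_1^\alpha}{Z_0^{\alpha-1}}\leq2^\alpha Z_\alpha .
\]
By Lemma~\ref{lem:known}(i), $Z_0$ and $Z_1$ can be approximated in polynomial time. An FPRAS for the divergence, amplified by taking medians, would therefore approximate $Z_\alpha$ within a factor $O(n^\alpha)$ with probability at least $2/3$.

Apply this algorithm to the disjoint union of $t$ copies of $G$, which is $\Delta$-regular and has partition function $Z_\alpha^t$. The $t$-th root of the answer approximates $Z_\alpha$ within a factor $\exp(O(\ln(nt))/t)$. This is at most $\e^\eps$ for a suitable $t=O(n/\eps^2)$. We obtain an FPRAS for the partition function of $(G,\beta)$, and Lemma~\ref{lem:known}(ii) gives $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\begin{thebibliography}{BCFM26}

\bibitem[ABG26]{ABG26}
Konrad Anand, Alistair Benford, and Heng Guo.
Linear time approximation of the TV distance between product distributions.
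arXiv:2607.27088, 2026.

\bibitem[BCFM26]{BCFM26}
Arnab Bhattacharyya, Graham Cormode, Yucheng Fu, and Kuldeep S. Meel.
Total variation distance estimation through domain reduction.
arXiv:2609.18707, 2026.

\bibitem[BGM$^+$23]{BGMMPV23}
Arnab Bhattacharyya, Sutanu Gayen, Kuldeep S. Meel, Dimitrios Myrisiotis, A. Pavan, and N. V. Vinodchandran.
On approximating total variation distance.
In \emph{IJCAI}, pages 3479--3487, 2023.

\bibitem[CCYZ25]{CCYZ25}
Xiaoyu Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing at the uniqueness threshold.
In \emph{STOC}, 2025.

\bibitem[FF26]{FF26}
Weiming Feng and Yucheng Fu.
On approximating the $f$-divergence between two Ising models.
In \emph{ITCS}, volume 362 of \emph{LIPIcs}, pages 59:1--59:23, 2026.
Statement numbers refer to arXiv:2509.05016.

\bibitem[FGJW23]{FGJW23}
Weiming Feng, Heng Guo, Mark Jerrum, and Jiaheng Wang.
A simple polynomial-time approximation algorithm for the total variation distance between two product distributions.
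In \emph{SOSA}, pages 343--347, 2023.

\bibitem[FLY25]{FLY25}
Weiming Feng, Hongyang Liu, and Minji Yang.
Approximating the total variation distance between spin systems.
In \emph{COLT}, pages 1974--2025, 2025.

\bibitem[G\v{S}V16]{GSV16}
Andreas Galanis, Daniel \v{S}tefankovi\v{c}, and Eric Vigoda.
Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models.
\emph{Combin. Probab. Comput.}, 25(4):500--559, 2016.

\bibitem[Hes95]{Hes95}
Tim Hesterberg.
Weighted average importance sampling and defensive mixture distributions.
\emph{Technometrics}, 37(2):185--194, 1995.

\bibitem[JS93]{JS93}
Mark Jerrum and Alistair Sinclair.
Polynomial-time approximation algorithms for the Ising model.
\emph{SIAM J. Comput.}, 22(5):1087--1116, 1993.

\bibitem[KM17]{KM17}
Adam Klivans and Raghu Meka.
Learning graphical models using multiplicative weights.
In \emph{FOCS}, 2017. arXiv:1706.06274.

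\bibitem[LS10]{LS10}
Michael Langberg and Leonard J. Schulman.
Universal $\varepsilon$-approximators for integrals.
In \emph{SODA}, 2010.

\bibitem[LY26]{LY26}
Zelin Li and Minji Yang.
Deterministic approximation of the total variation distance between spin systems.
arXiv:2610.11812, 2026.

\bibitem[RW99]{RW99}
Dana Randall and David Wilson.
Sampling spin configurations of an Ising system.
In \emph{SODA}, 1999.

\bibitem[SS14]{SS14}
Allan Sly and Nike Sun.
Counting in two-spin models on $d$-regular graphs.
\emph{Ann. Probab.}, 42(6):2383--2416, 2014.

\end{thebibliography}

\end{document}
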